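# The Stokes constant for non-orientable maps, and an exponentially sharp asymptotic formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Mariño found the large-$n$ expansion of a sequence $v_n$, now known to encode the non-orientable map constants $p_g$, up to an undetermined Stokes constant $S'$. They conjectured that $S'=i\sqrt6$, and that a second Stokes constant equals $-i\sqrt6/12$. We prove both conjectures. We also determine the exponentially small remainder of the optimally truncated expansion. The proofs rest on an integral formula for all solutions of the underlying Riccati equation, valid for every Painlevé I transcendent.

## 1. Introduction

### 1.1 Setting and known results

Bender and Canfield [BC] showed that the number of rooted $n$-edge maps on a surface of Euler characteristic $2-2g$ is asymptotic to $t_g\,n^{5(g-1)/2}12^n$ if the surface is orientable, and to $p_g\,n^{5(g-1)/2}12^n$ if it is not.

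Throughout, a prime denotes $d/dz$, and
$$x=z^{5/4},\qquad a=\frac{4\sqrt3}{5},\qquad \kappa=\frac{3^{1/4}}{2\sqrt\pi}.$$
The constant $A$ of [GM] is $2a$. Consider the equations
$$u''=6u^2-6z, \tag{1}$$
$$2v'-v^2+3u=0. \tag{2}$$
They have formal solutions $\hat u=z^{1/2}\sum u_nx^{-2n}$ and $\hat v=z^{1/4}\sum v_nx^{-n}$, where $u_0=1$, $v_0=-\sqrt3$ and
$$u_n=\frac{25(n-1)^2-1}{48}u_{n-1}-\frac12\sum_{k=1}^{n-1}u_ku_{n-k},\qquad
2\sqrt3\,v_n=-3u_{n/2}+\frac{5n-6}{2}v_{n-1}+\sum_{k=1}^{n-1}v_kv_{n-k}. \tag{3}$$
Here $u_{n/2}=0$ for odd $n$. With $u=\hat u$, equation (2) has a unique trans-series solution
$$z^{1/4}\sum_{k\ge0}C^ke^{-kax}\sum_{n\ge0}v_{n,k}x^{-n},\qquad v_{n,0}=v_n,\quad v_{0,1}=1. \tag{4}$$
The numbers $\nu_n=v_{n,1}$ satisfy $\nu_n=-\frac4{5n}\sum_{k<n}v_{n+1-k}\nu_k$.

The best previous results are the following.

- In the orientable case, $t_g=-2^{2-g}u_g/\Gamma(\frac{5g-1}2)$ [GLM]. Kapaev [K] proved that $u_g\sim-\frac\kappa\pi(2a)^{1/2-2g}\Gamma(2g-\frac12)$.
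- The main theorem of Garoufalidis and Mariño [GM, Theorem 1] states that, for some constant $S'\neq0$,
$$v_n\sim\frac{S'}{2\pi i}\sum_{l\ge0}\nu_l\frac{\Gamma(n-l)}{a^{n-l}}.$$
From numerics and a non-rigorous instanton computation they conjectured that $S'=i\sqrt6$ [GM, Conjecture 2]. From numerics they also conjectured the value $S_{-1}=-i\sqrt6/12$ for a second constant, which governs $v_{n,k}$ for $k\ge2$ [GM, §8].
- Carrell [C] proved Conjecture 1 of [GM], namely $p_g=2^{2-g}v_{2g-1}/\Gamma(\frac{5g-3}2)$. This gives the asymptotics of $p_g$ up to the unknown $S'$.
- Garoufalidis, Its, Kapaev and Mariño [GIKM] studied the equation $\phi''=\gamma u\phi$, which for $\gamma=3/4$ linearises (2). They found the large-order behaviour for $\gamma>3$. For $\gamma<3$ a new Stokes constant dominates. They treat $\gamma=2$ through the Lax pair, and record the value for $\gamma=3/4$ as a conjecture.

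To my knowledge, neither conjectured value has been proved before.

### 1.2 New results

**Theorem 1.** *For every fixed $k\ge0$, as $n\to\infty$,*
$$v_{n,k}\sim\frac{\sqrt6}{2\pi}(k+1)\sum_{l\ge0}v_{l,k+1}\frac{\Gamma(n-l)}{a^{n-l}}\;-\;\frac{\sqrt6}{24\pi}(k-1)\sum_{l\ge0}v_{l,k-1}\frac{\Gamma(n-l)}{(-a)^{n-l}},$$
*where $v_{l,-1}=0$. In particular, $S'=i\sqrt6$ and $S_{-1}=-i\sqrt6/12$.*

This means that keeping the terms $l<L$, for fixed $L$, leaves an error $O(\Gamma(n-L)a^{-n})$. The next theorem goes beyond all orders in $1/n$.

**Theorem 2.** *As $n\to\infty$,*
$$v_n=\frac{\sqrt6}{2\pi}\sideset{}{'}\sum_{0\le l\le n/2}\nu_l\frac{\Gamma(n-l)}{a^{n-l}}\;-\;\frac{3-(-1)^n+O(1/n)}{2\sqrt{10}\,\pi^{3/2}}\cdot\frac{\Gamma(n-\frac12)}{(2a)^n}.$$
*The prime on the sum means that, for even $n$, the term $l=n/2$ has weight $\frac12$.*

This determines $v_n$, and hence $p_g$, with relative error $O(2^{-n}n^{-3/2})$.

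**Corollary 3.** *For $g=1,\frac32,2,\dots$ write*
$$p_g=c_g\,\frac{2^{2-g}\,\Gamma(2g-1)}{a^{2g-1}\,\Gamma(\frac{5g-3}2)}.$$
*Then $c_g$ is nondecreasing, $c_1=\sqrt3/5=0.346\ldots$, and $c_g\to\sqrt6/(2\pi)=0.389\ldots$. For integer $g\to\infty$,*
$$p_g/t_g\sim4^g\sqrt{15\pi g/2}.$$

The main tool is Theorem 4 below. It solves (2), for an arbitrary solution of (1), in terms of the isomonodromic linear problem of $u$. This carries out the approach proposed in [GM, Problem 3].

**Sources of the ideas.** Equation (2) comes from Brézin–Neuberger [BN] and Harris–Martinec [HM]. The Laplace transform between rank two and rank three Lax pairs of (1) appears in [JKT]. The kernel identity (11) is in the spirit of Widom [W], and the evaluation of a bilinear concomitant by intersecting contours appears in [BY]. Passing from jumps to coefficients by Cauchy's formula is classical, and is used in [K, GIKM]. The truncation at $l\approx n/2$ is suggested by hyperasymptotics [BH].

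## 2. Solving the Riccati equation

Let $u$ be any solution of (1) that is holomorphic on a simply connected domain. We use the Lax pair
$$\psi''=(2u+\lambda)\psi,\qquad \partial_\lambda\psi=\tfrac13(u-\lambda)\psi'-\tfrac16u'\psi. \tag{5}$$
Together with (1), it gives
$$\partial_\lambda\psi'=\tfrac16u'\psi'-\tfrac13(\lambda^2+u\lambda+u^2-3z)\psi. \tag{6}$$

This is a rescaling of the Jimbo–Miwa pair, and the following facts are standard [JM, FIKN]. The joint solutions of (5) are entire in $\lambda$ and form a two-dimensional space $\mathcal E$. The Wronskian $W(f,g)=fg'-f'g$ of two elements of $\mathcal E$ is constant. Put $\theta=\frac2{15}\lambda^{5/2}-z\lambda^{1/2}$. For each $k\in\mathbb Z$ there is a unique $\psi_k\in\mathcal E$ with
$$\psi_k\sim\lambda^{-1/4}e^{-(-1)^k\theta},\qquad \psi_k'\sim(-1)^k\lambda^{1/4}e^{-(-1)^k\theta} \tag{7}$$
as $\lambda\to\infty$ in closed subsectors of $|\arg\lambda-2\pi k/5|<3\pi/5$, locally uniformly in $z$.

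Thus $\psi_k$ decays rapidly in the sector $|\arg\lambda-2\pi k/5|<\pi/5$. We write $\infty_k$ for infinity in that sector. Comparing the asymptotics (7) gives
$$W(\psi_k,\psi_{k\pm1})=-2(-1)^k,\qquad \psi_{k-5}=i\psi_k. \tag{8}$$

Define the three-dimensional space
$$\mathcal P=\Big\{f=(f_{-2},\dots,f_2):\ f_k\in\mathbb C\psi_k,\ \sum_kf_k=0\Big\},$$
and for $f\in\mathcal P$ put
$$w_f(z)=\sum_{k=-2}^2\int_{\lambda_0}^{\infty_k}f_k(\lambda,z)\,d\lambda .$$
Since $\sum f_k=0$, this does not depend on $\lambda_0$. Finally, put
$$B(w,\tilde w)=w\tilde w''+w''\tilde w-w'\tilde w'-3uw\tilde w.$$

**Theorem 4.** *The map $f\mapsto w_f$ is an isomorphism from $\mathcal P$ onto the solution space of*
$$w'''=3uw'+\tfrac32u'w. \tag{9}$$
*For $f,g\in\mathcal P$,*
$$B(w_f,w_g)=-6\pi i\sum_{j<k}W(f_j,g_k). \tag{10}$$
*The solutions of (2) are exactly the functions $v=-w_f'/w_f$ with $f\ne0$ and $\sum_{j<k}W(f_j,f_k)=0$.*

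*Proof.* **Equation (9).** By (5), every $\psi\in\mathcal E$ satisfies
$$\psi'''-3u\psi'-\tfrac32u'\psi=(\lambda-u)\psi'+\tfrac12u'\psi=-3\partial_\lambda\psi.$$
Apply this to each $f_k$, integrate and sum. The boundary terms at $\lambda_0$ cancel, so $w_f$ solves (9).

**Formula (10).** Put $\Delta_{jk}(\lambda,\mu)=f_j(\lambda)g_k'(\mu)-f_j'(\lambda)g_k(\mu)$. By (5) and (6),
$$(\partial_\lambda+\partial_\mu)\Delta_{jk}=\frac{\lambda-\mu}3\Big[(\lambda+\mu+u)f_j(\lambda)g_k(\mu)-f_j'(\lambda)g_k'(\mu)\Big]=\frac{\lambda-\mu}3B\big(f_j(\lambda),g_k(\mu)\big). \tag{11}$$
Equivalently,
$$B\big(f_j(\lambda),g_k(\mu)\big)\,d\lambda\wedge d\mu=-3\,d\Omega_{jk},\qquad \Omega_{jk}=\Delta_{jk}\,d\log(\lambda-\mu).$$

Compute $w_f$ along the rays $\Gamma_j=e^{2\pi ij/5}[0,\infty)$. Compute $w_g$ along paths $\tilde\Gamma_k$ that start at $e^{-i\pi}$, follow the unit circle counterclockwise up to the argument $2\pi k/5-\pi/10$, and then go radially to infinity. The paths $\Gamma_j$ and $\tilde\Gamma_k$ cross once if $j<k$, and are disjoint otherwise.

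Apply Stokes' theorem on $\Gamma_j\times\tilde\Gamma_k$, removing a small disc around the crossing if there is one. There is no contribution from infinity. The edges $\lambda=0$ cancel after summing over $j$, and the edges $\mu=-1$ cancel after summing over $k$.

In arclength coordinates $(t_1,t_2)$ centred at a crossing, we have $\lambda-\mu=e^{2\pi ij/5}(t_1-it_2)+O(t_2^2)$. The small circle is oriented clockwise as part of the boundary. Hence the integral of $\Omega_{jk}$ over it tends to $2\pi i\,W(f_j,g_k)$. This proves (10).

**Bijectivity.** Suppose $w_f=0$, and put $P_k=\sum_{j<k}f_j$, so that $P_{-2}=P_3=0$. By (10), the functional $g\mapsto\sum_kW(P_k,g_k)$ on $\bigoplus_k\mathbb C\psi_k$ vanishes on $\mathcal P$. It therefore equals $W(P,\sum_kg_k)$ for some $P\in\mathcal E$.

It follows that both $P_k-P$ and $P_{k+1}-P=P_k-P+f_k$ lie in $\mathbb C\psi_k$. By (8), cyclically consecutive $\psi_k$ are independent. So $P_k=P$ for all $k$, and $f=0$. Both spaces have dimension three, so the map is bijective.

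**The Riccati equation.** For $v=-w'/w$ one has $2v'-v^2+3u=-B(w,w)/w^2$. So the functions listed solve (2). Conversely, every solution of (2) has the form $-2\phi'/\phi$, where
$$\phi''=\tfrac34u\phi. \tag{12}$$
Any product of two solutions of (12) solves (9). Hence $\phi^2=w_f$ for some $f\neq0$, and $B(w_f,w_f)=0$. ∎

## 3. The tritronquée solution

### 3.1 Notation and cited facts

Write $\omega^c=e^{2\pi ic/5}$ and $F^*(z)=\overline{F(\bar z)}$. We use two published facts about (1); see [JK], [K] and, in our normalisation, [GIKM, §2.1].

**(T1)** There is a unique solution $u$ with $u\sim\hat u$ as $z\to\infty$ in closed subsectors of $-2\pi/5<\arg z<6\pi/5$.

From now on, $u$ is this solution. Uniqueness gives $u^*(z)=\omega^4u(\omega^2z)$.

**(T2)** In closed subsectors of $|\arg z|<2\pi/5$,
$$u-u^*=i\kappa\,z^{-1/8}e^{-2ax}\big(1+O(1/x)\big).$$

We work in the domain $-\pi/5<\arg z<\pi$ with $|z|$ large. The substitution $\phi=z^{-1/8}y(x)$ turns (12) into $y_{xx}=(a^2/4+O(x^{-2}))\,y$, where the coefficient has a real asymptotic series in $x^{-2}$.

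Every sufficiently distant point of the domain can be joined to both $x=+\infty$ and $x=e^{i\pi}\infty$ by paths on which $\operatorname{Re}x$ is monotone. Liouville–Green theory [O, Chapters 6–7] therefore gives solutions
$$\phi_\pm=z^{-1/8}e^{\pm ax/2}F_\pm(x),\qquad F_\pm(x)\sim\hat F(\pm x),\qquad \hat F\in1+x^{-1}\mathbb R[[x^{-1}]].$$
These expansions hold in a sector containing $0\le\arg x\le\pi$ in its interior, and may be differentiated. They give $W(\phi_+,\phi_-)=-\sqrt3$.

The solution $\phi_-$ is recessive on $\arg x=0$, and $\phi_+$ is recessive on $\arg x=\pi$. So both are determined by their asymptotics, and the symmetry of $u$ gives
$$\phi_\pm(\omega^2z)=\omega^{-1/4}\,\overline{\phi_\mp(z)},\qquad F_\pm(-x)=\overline{F_\mp(x)}\qquad(z>0). \tag{13}$$
Here and below, $-x$ means $e^{i\pi}x$.

### 3.2 An exponential bound

We need only the exponential order of the integrals of $\psi_k$. All constants will come from (10).

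For $z>0$ put $\lambda=z^{1/2}s$ and $Y=(z^{1/8}\psi,\ z^{-1/8}\psi')^T$. The $\lambda$-equations in (5) and (6) become
$$\partial_sY=xNY,\qquad N=-\frac13\begin{pmatrix}\beta&s-\alpha\\ s^2+\alpha s+\alpha^2-3&-\beta\end{pmatrix}, \tag{14}$$
where $\alpha=z^{-1/2}u\to1$ and $\beta=\frac12z^{-3/4}u'\to0$.

For the moment, regard $x\ge1$ and $(\alpha,\beta)$ as independent parameters. Let $U_\delta=\{|\alpha-1|<\delta,\ |\beta|<\delta\}$. At $(\alpha,\beta)=(1,0)$ the eigenvalues of $N$ are $\pm\partial_sh$, where, with principal branches,
$$h(s)=\tfrac2{15}(s+2)^{3/2}(s-3)=\tfrac2{15}s^{5/2}-s^{1/2}+O(s^{-1/2}),$$
$$\partial_sh=\tfrac13(s-1)\sqrt{s+2},\qquad h(1)=-a.$$

Define paths from $1$ to $\infty_k$ by
$$\gamma_0=[1,\infty),\qquad\gamma_{\pm1}=1+\omega^{\pm1}[0,\infty),\qquad\gamma_{\pm2}=[1,-2]\cup\big(-2+\omega^{\pm2}[0,\infty)\big).$$
The function $(-1)^k\operatorname{Re}h$ increases along $\gamma_k$. This is clear on the real pieces. On $\gamma_1$ the argument of $dh$ lies in $[4\pi/5,\pi]$, and on the ray of $\gamma_2$ it lies in $[0,\pi/5]$ modulo $2\pi$. The other two cases follow by conjugation.

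**Lemma 5.** *Let $|k|\le2$. Equation (14) has a unique solution with $Y_k\sim(s^{-1/4},(-1)^ks^{1/4})^Te^{-(-1)^kxh}$ as $s\to\infty$ on $\gamma_k$. It is holomorphic in $(\alpha,\beta)\in U_1$. For every $\varepsilon>0$ there are $\delta,C>0$ such that*
$$|Y_k(s)|\le C(1+|s|)^{1/4}\exp\!\big(\varepsilon x-(-1)^kx\operatorname{Re}h(s)\big) \tag{15}$$
*for all $s\in\gamma_k$, $x\ge1$ and $(\alpha,\beta)\in U_\delta$.*

*Proof.* **The tail.** Consider first $|s|\ge s_0$, where $s_0$ is large and fixed. All estimates here are uniform for $x\ge1$ and $(\alpha,\beta)\in U_1$. The eigenvalues of $N$ are $\pm\rho$, where
$$\rho=\tfrac13(s^3-3s+\beta^2-\alpha^3+3\alpha)^{1/2}\sim\tfrac13s^{3/2}.$$
Put $m_\pm=(\pm3\rho-\beta)/(s-\alpha)=\pm s^{1/2}(1+O(1/s))$ and
$$T=s^{-1/4}\begin{pmatrix}1&1\\m_+&m_-\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
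Then $T^{-1}NT=-\rho D$ and $T^{-1}\partial_sT=-X/(4s)+O(s^{-2})$. The substitution $Y=T\big(I+\frac{DX}{8xs\rho}\big)Z$ removes the term in $X$ and gives
$$\partial_sZ=\big(-x\rho D+O(s^{-2})\big)Z.$$

On $U_\delta$ we have $\rho-\partial_sh=O(\delta|s|^{-3/2})$. So $\rho$ has a primitive $H$ with $H-h\to0$ at infinity and $|H-h|\le C_1\delta$. For $s_0$ large, $(-1)^k\operatorname{Re}H$ increases along the tail.

The Volterra equation from infinity for $e^{(-1)^kxH}Z$ therefore has an $O(s^{-2})$ kernel, since its exponential factors have modulus at most one. Iteration gives a uniformly bounded solution, holomorphic in $(\alpha,\beta)$, that tends to $(1,0)^T$ for even $k$ and to $(0,1)^T$ for odd $k$. This constructs $Y_k$ and proves (15) on the tail, with $C_1\delta$ in place of $\varepsilon$. Uniqueness holds because two decaying solutions have determinant zero.

**The compact part.** Parametrise the rest of $\gamma_k$ by arclength $t$, running towards $s=1$, and treat each straight segment separately. The equation is $\dot Y=xMY$ with $M=\dot sN$. At $(\alpha,\beta)=(1,0)$, the largest real part of an eigenvalue of $M$ is
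$$m(t)=-(-1)^k\frac d{dt}\operatorname{Re}h(s(t)).$$

Fix $\varepsilon_1>0$. For each $t_0$, triangularising $M(t_0)$ and rescaling the basis gives a Hermitian inner product in which
$$\operatorname{Re}\langle MY,Y\rangle\le(m(t)+\varepsilon_1)\langle Y,Y\rangle$$
for all $(t,\alpha,\beta)$ near $(t_0,1,0)$. By compactness, finitely many intervals and one $\delta$ suffice. Changing norms between the intervals costs a constant independent of $x$.

By Gronwall's inequality, $|Y_k|$ grows by at most a factor $C\exp\big(x\int(m+\varepsilon_1)\,dt\big)$. Taking $\varepsilon_1$ and then $\delta$ small proves (15). ∎

### 3.3 Consequences

For large $z>0$ put $I_k(z)=\int_{\sqrt z}^{\infty_k}\psi_k\,d\lambda$.

**Lemma 6.** *For every $\varepsilon>0$ and $|k|\le2$, as $z\to+\infty$,*
$$I_{\pm1}=O(e^{(\varepsilon-a)x}),\qquad\overline{I_k}-I_{-k}=O(e^{(\varepsilon-a)x}). \tag{16}$$
*Moreover,*
$$\psi_1=\psi_{-1},\qquad\psi_0=\psi_2,\qquad\psi_{-2}-i\psi_1-\psi_2=0. \tag{17}$$

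*Proof.* Let $J_k(x;\alpha,\beta)$ be the integral over $\gamma_k$ of the first component of $Y_k$. Then $I_k=z^{3/8}J_k$ at the actual values of $(\alpha,\beta)$. By Lemma 5 and the monotonicity of $\operatorname{Re}h$, the function $J_k$ is holomorphic on $U_\delta$ and satisfies
$$|J_k|\le Ce^{(\varepsilon+(-1)^ka)x}.$$
This gives the first estimate.

Complex conjugation gives $\overline{J_k(x;\alpha,\beta)}=J_{-k}(x;\bar\alpha,\bar\beta)$. By Cauchy's inequalities, the derivatives of $J_{-k}$ in $(\alpha,\beta)$ are $O(e^{(\varepsilon+a)x})$ on $U_{\delta/2}$. By (T2) and Cauchy's inequality in $z$, both $\alpha-\bar\alpha$ and $\beta-\bar\beta$ are $O(e^{(\varepsilon-2a)x})$. Since $\varepsilon$ is arbitrary, the second estimate follows.

The constant $W(\psi_1,\psi_{-1})$ equals $\det(Y_1(1),Y_{-1}(1))=O(e^{2(\varepsilon-a)x})$, so it is zero. Since $W(\psi_0,\psi_{\pm1})=-2$, we get $\psi_1=\psi_{-1}$.

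Next,
$$\psi_k(\omega\lambda,\omega^2z)=\omega^{-1/4}\,\overline{\psi_{1-k}(\bar\lambda,\bar z)}. \tag{18}$$
Indeed, both sides solve (5) with $u^*$ in place of $u$, and both have the same recessive asymptotics at $\infty_{k-1}$. Taking $k=0$ and $k=2$ gives $\psi_0=\psi_2$.

Finally, (8) and $\psi_1=\psi_{-1}$ give $W(\psi_{\pm2},\psi_1)=-2$ and $W(\psi_{-2},\psi_2)=2i$. Hence $\psi_{-2}-i\psi_1-\psi_2$ has zero Wronskian with both $\psi_1$ and $\psi_2$, so it vanishes. ∎

The relations (17) are the known Stokes data of the tritronquée solution [K], derived here in our normalisation.

## 4. The connection formula

**Proposition 7.** *There is a constant $\sigma$ with $\sigma^2=-\frac12$ such that the functions*
$$Q_+=\frac{\overline{\phi_+}}{\phi_++\sigma\phi_-},\qquad Q_-=\frac{\overline{\phi_-}}{\phi_-}$$
*satisfy, as $z\to+\infty$,*
$$Q_\pm=1+O(e^{-2ax}),\qquad z^{-1/4}\frac{Q_\pm'}{Q_\pm}=\frac{i\sqrt3\,\kappa}{4(2\mp1)}\,x^{-1/2}e^{-2ax}\big(1+O(1/x)\big). \tag{19}$$

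We show in §5 that $\sigma=i/\sqrt2$.

*Proof.* **Step 1: three solutions of (9).** The three relations (17) are elements of $\mathcal P$. The corresponding solutions of (9) are
$$w_-=I_1-I_{-1},\qquad w_+=I_0-I_2,\qquad w_0=I_{-2}-iI_1-I_2.$$
Formula (10) gives
$$\begin{aligned}
B(w_+,w_-)&=-6\pi i\,W(\psi_0,\psi_1)=12\pi i,\\
B(w_0,w_-)&=-6\pi i\,W(\psi_{-2},\psi_1-\psi_{-1})=0,\\
B(w_0,w_0)&=-6\pi i\,(2i-2i+2i)=12\pi.
\end{aligned} \tag{20}$$

Another basis of solutions of (9) is $\phi_+^2,\ \phi_+\phi_-,\ \phi_-^2$. A direct computation using (12) and $W(\phi_+,\phi_-)^2=3$ gives
$$B(\phi_+^2,\phi_-^2)=6,\qquad B(\phi_+\phi_-,\phi_+\phi_-)=-3.$$
All other pairings of these basis elements vanish.

**Step 2: comparing the bases.** By (16), $w_-$ decays exponentially as $z\to+\infty$. So $w_-=C_-\phi_-^2$ for some constant $C_-$.

By (18), $w_+(\omega^2z)=\omega^{3/4}\,\overline{w_-(z)}$ for $z>0$. With (13), this gives $w_+=C_+\phi_+^2$, where $C_+=i\,\overline{C_-}$. The first line of (20) reads $6C_+C_-=12\pi i$. Therefore
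$$|C_+|^2=2\pi.$$
The second line of (20) shows that $w_0$ has no $\phi_+^2$ component. The third then gives
$$w_0=C_0\phi_+\phi_-+O(\phi_-^2),\qquad C_0^2=-4\pi.$$

**Step 3: conjugation.** By (16), $w_+-\overline{w_+}=w_0+O(e^{(\varepsilon-a)x})$. That is,
$$C_+\phi_+^2-\overline{C_+}\;\overline{\phi_+}^{\,2}=C_0\phi_+\phi_-+O(e^{(\varepsilon-a)x}).$$
Divide by $\phi_+^2$ and let $z\to+\infty$. This shows that $C_+$ is real, so $C_+^2=2\pi$.

Put $\sigma=-C_0/(2C_+)$. Then $\sigma^2=-\frac12$, and
$$(\overline{\phi_+}/\phi_+)^2=1+2\sigma\phi_-/\phi_++O(e^{(\varepsilon-2a)x})$$
for every $\varepsilon>0$. Since $\overline{\phi_+}/\phi_+\to1$, taking square roots gives
$$Q_+=1+O(e^{(\varepsilon-2a)x}). \tag{21}$$

**Step 4: the sharp error.** Put $\chi_+=\phi_++\sigma\phi_-$ and $\chi_-=\phi_-$, and let $\mathcal W_\pm=W(\chi_\pm,\overline{\phi_\pm})=\chi_\pm^2Q_\pm'$. By (12) and (T2),
$$\mathcal W_\pm'=\tfrac34(\bar u-u)\chi_\pm\overline{\phi_\pm}=-\tfrac34i\kappa\,z^{-3/8}e^{-(2\mp1)ax}\big(1+O(1/x)\big).$$
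So $\mathcal W_\pm$ has a limit $\ell_\pm$ at $+\infty$. Clearly $\ell_-=0$. If $\ell_+\ne0$, integrating $Q_+'=\mathcal W_+/\chi_+^2$ would give $Q_+-1\sim-\ell_+e^{-ax}/\sqrt3$, contradicting (21). So $\ell_+=0$ too.

Since $(ax)'=\sqrt3z^{1/4}$, integration from infinity gives
$$\mathcal W_\pm=\frac{i\sqrt3\,\kappa}{4(2\mp1)}\,x^{-1/2}e^{-(2\mp1)ax}\big(1+O(1/x)\big).$$
Dividing by $\chi_\pm\overline{\phi_\pm}$ gives the second formula in (19). One more integration gives the first. ∎

## 5. Proofs of Theorem 1 and Corollary 3

### 5.1 The generating functions and their jumps

Put $r=\phi_-/\phi_+=e^{-ax}F_-/F_+$ and
$$V_0(x)=-2z^{-1/4}\frac{\phi_+'}{\phi_+},\qquad V_k(x)=(-2\sqrt3)^{1-k}\frac{F_-^{k-1}}{F_+^{k+1}}\quad(k\ge1),\qquad V_{-1}=0.$$
Since $r'=-\sqrt3/\phi_+^2$, we have, for any constant $c$ and large $x>0$,
$$-2z^{-1/4}\frac{(\phi_++c\phi_-)'}{\phi_++c\phi_-}=V_0+\frac{2\sqrt3\,c\,e^{-ax}V_1}{1+cr}=\sum_{k\ge0}(2\sqrt3\,c)^ke^{-kax}V_k. \tag{22}$$
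The left side times $z^{1/4}$ solves (2). By uniqueness of the trans-series (4), the asymptotic series of $V_k$ is $\sum_nv_{n,k}x^{-n}$.

Fix $R>1$ so large that $F_+$ has no zeros in $\{|x|\ge R,\ 0\le\arg x\le\pi\}$. All the $V_k$ are holomorphic on this set, and their expansions hold uniformly there. For real $t$ with $|t|\ge R$, define the real function
$$j_k(t)=\frac{\overline{V_k(t)}-V_k(t)}{2\pi i}.$$

By (13), $V_0(-x)=2z^{-1/4}\,\overline{\phi_-'/\phi_-}$ for $x>0$. Together with (22) at $c=\sigma$, this gives the exact formulas
$$2\pi i\,j_0(x)=\frac{2\sqrt3\,\sigma e^{-ax}V_1}{1+\sigma r}-2z^{-1/4}\frac{Q_+'}{Q_+},\qquad2\pi i\,j_0(-x)=-2z^{-1/4}\frac{Q_-'}{Q_-}. \tag{23}$$
Proposition 7 also gives
$$\overline{F_+}=F_++\sigma e^{-ax}F_-+O(e^{-2ax}),\qquad\overline{F_-}=F_-+O(e^{-2ax}). \tag{24}$$

Use (23) for $k=0$, and (24) with (13) for $k\ge1$. For every $k\geq 0$, as $x\to+\infty$, we obtain
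$$\begin{aligned}
2\pi i\,j_k(x)&=2\sqrt3\,\sigma\,(k+1)\,e^{-ax}V_{k+1}(x)+O(e^{-2ax}),\\
2\pi i\,j_k(-x)&=\frac{\sigma}{2\sqrt3}\,(k-1)\,e^{-ax}V_{k-1}(-x)+O(e^{-2ax}).
\end{aligned} \tag{25}$$

### 5.2 Cauchy's formula

Extend $V_k$ to the lower half-plane by $V_k^*$. Let $\mathfrak m_k$ be the complex measure equal to $j_k(t)\,dt$ on the real rays $|t|\ge R$, and to $V_k(t)\,dt/(2\pi i)$ on the counterclockwise circle $|t|=R$.

The coefficients $v_{n,k}$ are real, so the extended function has the same expansion in all directions. Apply Cauchy's theorem on the two half-annuli $R<|t|<R'$ and let $R'\to\infty$. For nonreal $x$ with $|x|>R$, and for $n\ge1$, this gives
$$V_k(x)=v_{0,k}+\int\frac{d\mathfrak m_k(t)}{x-t},\qquad v_{n,k}=\int t^{n-1}\,d\mathfrak m_k(t). \tag{26}$$
In particular,
$$v_{n,k}=\int_R^\infty t^{n-1}\big(j_k(t)-(-1)^nj_k(-t)\big)\,dt+O(R^n). \tag{27}$$

*Proof of Theorem 1.* Insert (25) into (27), and expand $V_{k\pm1}$ with remainder $O(t^{-L})$. For fixed $L$,
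$$v_{n,k}=\frac{2\sqrt3\,\sigma}{2\pi i}\sum_{l<L}\left[(k+1)\frac{v_{l,k+1}}{a^{n-l}}-\frac{k-1}{12}\,\frac{v_{l,k-1}}{(-a)^{n-l}}\right]\Gamma(n-l)+O\!\left(\frac{\Gamma(n-L)}{a^n}\right).$$

It remains to fix the sign of $\sigma=\pm i/\sqrt2$. We have $u_1=-\frac1{48}$ and $v_1=\frac14$, and induction in (3) gives $u_n<0<v_n$ for all $n\ge1$. The case $k=0$ then forces $\sigma=i/\sqrt2$. Hence $2\sqrt3\,\sigma=i\sqrt6$. ∎

*Proof of Corollary 3.* We have $av_1=a^2v_2=\sqrt3/5$. For $n\ge3$, drop the term $-3u_{n/2}\ge0$ in (3), and keep only $k=1$ and $k=n-1$ in the sum. This gives $v_n\ge(n-1)v_{n-1}/a$.

So $a^nv_n/\Gamma(n)$ is nondecreasing, and by Theorem 1 it tends to $\sqrt6/(2\pi)$. By Carrell's formula it equals $c_g$ when $n=2g-1$. Finally, Kapaev's asymptotics for $u_g$ give
$$\frac{p_g}{t_g}=\frac{5g-3}2\cdot\frac{v_{2g-1}}{-u_g}\sim\frac{5g}2\cdot\frac{\sqrt{6}\,\sqrt{2a}}{2\kappa}\cdot\frac{2^{2g-1}}{\sqrt{2g}}=4^g\sqrt{\frac{15\pi g}2}.\qquad∎$$

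## 6. Proof of Theorem 2

Put $E_n=\Gamma(n-\frac32)(2a)^{-n}$, which is the size of the permitted error. Put $K=\kappa/(4\sqrt3\,\pi)$.

### 6.1 Reduction to one integral

The constant $\sigma$ is purely imaginary, and $\operatorname{Im}F_\pm=O(e^{-ax})$ by (24). So $\operatorname{Re}(\sigma rV_1)=O(e^{-2ax})$, and therefore
$$\operatorname{Re}\frac{V_1}{1+\sigma r}=\operatorname{Re}V_1+O(e^{-2ax}).$$
Since $j_0$ is real, (23) and (19) give
$$\begin{aligned}
j_0(x)&=\frac{\sqrt6}{2\pi}e^{-ax}\operatorname{Re}V_1(x)-3Kx^{-1/2}e^{-2ax}\big(1+O(1/x)\big),\\
j_0(-x)&=-Kx^{-1/2}e^{-2ax}\big(1+O(1/x)\big).
\end{aligned}$$

Define
$$M_n=\int_R^\infty x^{n-1}e^{-ax}\operatorname{Re}V_1(x)\,dx.$$
Then (27) becomes
$$v_n=\frac{\sqrt6}{2\pi}M_n-\big(3-(-1)^n\big)K\sqrt{2a}\;\frac{\Gamma(n-\frac12)}{(2a)^n}+O(E_n).$$
We have $K\sqrt{2a}=1/(2\sqrt{10}\,\pi^{3/2})$. So it remains to prove
$$M_n=\sideset{}{'}\sum_{0\le l\le n/2}\nu_l\frac{\Gamma(n-l)}{a^{n-l}}+O(E_n). \tag{28}$$

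### 6.2 Proof of (28)

For real $x>R$, the function $\operatorname{Re}V_1(x)$ is the mean of the two boundary values in (26). Expanding $1/(x-t)$ as a finite geometric sum gives, for every $L\ge1$,
$$\operatorname{Re}V_1(x)=\sum_{l<L}\nu_lx^{-l}+x^{1-L}\,\mathrm{p.v.}\!\int\frac{t^{L-1}}{x-t}\,d\mathfrak m_1(t). \tag{29}$$

Average (29) over the two values $L_1=\lceil n/2\rceil$ and $L_2=\lfloor n/2\rfloor+1$, and insert the result into $M_n$. Note that $L_1+L_2=n+1$. By Stirling's formula,
$$\Gamma(L_1-1)\Gamma(L_2-1)\,a^{-n}=O(E_n),\qquad C^n\,\Gamma(n/2)=O(E_n) \tag{30}$$
for every constant $C$. There are four contributions.

**The finite sum.** If integrated over $(0,\infty)$, it gives exactly the primed sum in (28). By Theorem 1, $|\nu_l|\le C^{l+1}l!$. So the interval $(0,R)$ contributes $O(C^n\Gamma(n/2))$ for a suitable $C$.

**The circle $|t|=R$.** The integral $\oint|dt|/|x-t|$ is bounded for $x\ge R+1$ and has only a logarithmic singularity at $x=R$. So this contribution is also $O(C^n\Gamma(n/2))$.

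**The negative ray.** Here $|x-t|\ge2R$. Also $j_1(t)=O(e^{-2a|t|})$, because the factor $k-1$ in (25) vanishes. The contribution is
$$O\big(\Gamma(L_1)\Gamma(L_2)\,a^{-n}2^{-n/2}\big)=O(n^22^{-n/2}E_n).$$

**The positive ray.** Write $j_1(t)=e^{-at}b(t)$. The definition of $Q_+$ gives
$$2\pi i\,b(x)=e^{ax}F_+^{-2}\big[(1+\sigma r)^{-2}Q_+^{-2}-1\big].$$
By (19), the right side equals $-2\sigma F_-F_+^{-3}$ plus a term that is $O(e^{-ax})$ together with its $x$-derivative. Hence $b$ is bounded and $db/dx=O(x^{-2})$. It follows that
$$|b(x)-b(t)|\le C\,\frac{|x-t|}{xt}\qquad(x,t\ge R). \tag{31}$$

Because $L_1+L_2=n+1$, the contribution of the positive ray is
$$\int_R^\infty\mathrm{p.v.}\!\int_R^\infty\frac{G(x,t)\,b(t)}{x-t}\,dt\,dx,\qquad G(x,t)=\tfrac12\big(x^{L_1-1}t^{L_2-1}+x^{L_2-1}t^{L_1-1}\big)e^{-a(x+t)}.$$
The kernel $G$ is symmetric, and the Hilbert transform is antisymmetric on $L^2(\mathbb R)$. So this integral equals
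$$\frac12\int_R^\infty\!\!\int_R^\infty G(x,t)\,\frac{b(t)-b(x)}{x-t}\,dt\,dx.$$
By (31), it is $O\big(\Gamma(L_1-1)\Gamma(L_2-1)a^{-n}\big)$.

By (30), all four errors are $O(E_n)$. This proves (28), and with it Theorem 2. ∎
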